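\documentclass{llncs}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Ins}{\mathsf{Insert}}
\newcommand{\Del}{\mathsf{Delete}}
\newcommand{\List}{\mathsf{ListEntries}}
\newenvironment{restated}[1]
  {\par\medskip\noindent\textbf{Theorem~\ref{#1} (restated).}\itshape}
  {\par\medskip}

\title{Stacked Invertible Bloom Lookup Tables\texorpdfstring{\\}{} with a Simpler Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\pagestyle{plain}
\maketitle

\begin{abstract}
We revisit the Stacked Invertible Bloom Lookup Table of Fleischhacker, Larsen, Obremski, and Simkin (ESA 2024).
They proved that it lists up to $n$ stored elements, except with probability $\delta$, using $O(n+\lg(1/\delta)\lg\lg(1/\delta))$ cells and $O(\lg(\lg(n)/\delta))$-wise independent hash functions.
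The hard step is a tail bound on the number of colliding keys under limited independence.
Its two known proofs use either an enumeration of graphs or a theorem on fooling combinatorial rectangles.

We prove a stronger tail bound in two paragraphs, by applying Markov's inequality to the number of tuples of disjoint colliding pairs.
The bound is useful for tables of every size, so the guarantee for the data structure follows from one union bound, with no case analysis.
A small variation shows that $O(\lg(1/\delta))$-wise independence is already enough, however large $n$ is.
\end{abstract}

\section{Introduction}\label{sec:intro}

An Invertible Bloom Lookup Table (IBLT), as introduced by Goodrich and Mitzenmacher~\cite{GM11}, maintains a set of key-value pairs under insertions and deletions.
Its size is governed by a threshold $n$ that is fixed in advance.
The set may grow far beyond the threshold, but whenever it has at most $n$ pairs, a $\List$ operation should return all of them.
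This makes IBLTs a standard tool for reconciling two large sets that differ in few places.

\paragraph*{Peeling.}
Each pair is hashed to several cells, and each cell records how many pairs it holds, together with the sums of their keys and of their values.
A cell that holds exactly one pair reveals it.
Deleting that pair from its other cells may then expose further pairs.
This process is called peeling.

\paragraph*{Memory and Randomness.}
The classic analysis of peeling assumes fully random hash functions and uses $O(n+n\lg(1/\delta)/\lg n)$ cells to reach failure probability $\delta$.
Fleischhacker, Larsen, Obremski, and Simkin~\cite{FLOS24} improved on both counts with their \emph{Stacked IBLT}.
It consists of tables of geometrically decreasing width, each meant to peel half of the pairs that the earlier tables left behind.
The construction is simple, and most of the effort in its analysis goes into showing that a hash function of limited independence is very likely to isolate half of the keys.

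\subsection{Our Contributions}

We give a short and self-contained proof of the main theorem of~\cite{FLOS24}, for the same data structure.

\begin{theorem}[{\cite[Theorem~1]{FLOS24}}]\label{thm:main}
Let $n\geq 2$ and $0<\delta\leq 1/4$.
With $O(n+\lg(1/\delta)\lg\lg(1/\delta))$ cells and $O(\lg(\lg(n)/\delta))$-wise independent hash functions, the Stacked IBLT implements $\Ins$, $\Del$, and $\List$ so that any stored set of at most $n$ pairs is listed correctly with probability at least $1-\delta$.
\end{theorem}

Given a hash function $h$, say that a key $x\in S$ \emph{collides in $S$} if $h(x)=h(y)$ for some other key $y\in S$.
Our proof rests on the following bound.

\begin{theorem}\label{thm:collide}
Let $S\subseteq U$ be a set of at most $n$ keys and let $h:U\to[m]$ be $2k$-wise independent.
For every $t>0$,
\[
  \Pr[\text{more than $t$ keys collide in $S$}]\leq\left(\frac{2n^2}{mt}\right)^{\min\{k,\,t/6\}}.
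\]
\end{theorem}

For $m\geq Cn$ and $t=n/2$ this gives
\begin{equation}\label{eq:half}
  \Pr[\text{more than $n/2$ keys collide in $S$}]\leq(4/C)^{\min\{k,\,n/12\}}.
\end{equation}
The main technical result of the original paper~\cite[Theorem~2]{FLOS24} bounds the same probability by $4\cdot(8e/C)^{\min\{k,n/C\}}$ for $C\geq 8e$.
For such $C$ we have $4/C<8e/C\leq 1$ and $n/12>n/C$, so~\eqref{eq:half} implies that result, including its explicit constants, for all $k$ and $n$.

The freedom to choose $m$ and $t$ also lets us remove the dependence on $n$ from the degree of independence.
This last result is not needed for Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:less}
Theorem~\ref{thm:main} remains true with $O(\lg(1/\delta))$-wise independent hash functions.
\end{theorem}

\subsection{Further Related Works}

The data structure, and the plan of halving the number of pairs in each table, are due to~\cite{FLOS24}.
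The counting device we use is also not new.
Bounding an upper tail by counting tuples of disjoint events appears in the work of Erd\H{o}s and Tetali~\cite{ET90} and of Janson~\cite{Jan90}; see also~\cite[Chapter~2]{JLR00}.
Schmidt, Siegel, and Srinivasan~\cite{SSS95} obtained tail bounds under limited independence by applying Markov's inequality to sums of products of distinct variables.
Our contribution is to see that this device, combined with a greedy count, is all that is needed here.
The proof of Theorem~\ref{thm:less} exploits that the number of leftover keys falls faster than the table widths do, an effect familiar from the multilevel hash tables of Broder and Karlin~\cite{BK90}.

Later work on IBLTs has pursued different constructions.
Belazzougui, Kucherov, and Walzer~\cite{BKW24} reach small failure probabilities by adding a stash based on error-correcting codes, assuming fully random hashing.
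Klausen, Pagh, and Walzer~\cite{KPW26} obtain nearly optimal space and constant update time with explicit hash functions, for failure probabilities that are polynomially small in $n$.
For the collision bound itself, the only earlier proofs we know of are the two in~\cite{FLOS24}.

\subsection{Technical Contributions}\label{sec:tech}

Let $X$ be the number of ordered pairs of distinct keys with equal hash values.
It is tempting to apply Markov's inequality to $X^r$ for a large $r$.
As shown in~\cite{FLOS24}, this cannot give a bound of $2^{-\Omega(n)}$.
A cell with $\ell$ keys adds $\ell(\ell-1)$ to $X$, and so the tail of $X$ is too heavy even under fully random hashing.

The first proof in~\cite{FLOS24} therefore counts only those pairs that are consecutive within their cell.
It expands the $r$-th moment of this count, shows that the nonzero monomials correspond to unions of paths with repeated edges, bounds the number of these by an encoding argument, and sums over the numbers of vertices and components.
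The second proof, credited there to an anonymous reviewer, applies Markov's inequality to the number of sets of empty cells of a given size.
Whether a cell is empty depends on all $n$ hash values, so that proof has to import the theorem that bounded independence fools combinatorial rectangles, and it gives no explicit constants.

We keep only those monomials of $X^r$ whose $r$ pairs are \emph{disjoint}.
Each involves $2r$ distinct keys and has expectation exactly $m^{-r}$, so there is nothing to enumerate.
We never have to bound the other monomials, because many colliding keys already force many of the disjoint ones to equal one.
The reason is that removing a colliding pair lowers the number of colliding keys by at most three, no matter how crowded its cell is.

The resulting bound also shortens the rest of the analysis.
The original argument treats tables with one row, tables with several rows, and tables of constant width separately.
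The last case arises because the leading factor $4$ makes the original bound vacuous for small sets.
Inequality~\eqref{eq:half} has no such factor, and one estimate covers every table.

\section{Preliminaries}\label{sec:prelim}

Logarithms are binary, and $[m]=\{1,\dots,m\}$.
For a positive integer $k$, a random function $h:U\to[m]$ is \emph{$2k$-wise independent} if its values on any $2k$ or fewer distinct keys are independent and uniform in $[m]$.
In Theorem~\ref{thm:collide}, the parameters $n$ and $t$ may be any positive reals.
Apart from the union bound, we use only Markov's inequality and the fact that $z\leq 2^z$ for all real $z$.

We work in the model of~\cite[Theorem~1]{FLOS24}.
Keys and values belong to abelian groups, stored pairs have distinct keys, and only stored pairs are deleted.
Probabilities are over the hash functions, which are chosen independently of the stored set.

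\section{Few Collisions with Limited Independence}\label{sec:hashing}

We begin with the collision bound.

\begin{restated}{thm:collide}
Let $S\subseteq U$ be a set of at most $n$ keys and let $h:U\to[m]$ be $2k$-wise independent.
For every $t>0$,
\[
  \Pr[\text{more than $t$ keys collide in $S$}]\leq\left(\frac{2n^2}{mt}\right)^{\min\{k,\,t/6\}}.
\]
\end{restated}

\begin{proof}
Assume $2n^2\leq mt$, as the claim is trivial otherwise, and let $r=\min\{k,\lceil t/6\rceil\}$.
A \emph{witness} is a tuple $(x_1,y_1,\dots,x_r,y_r)$ of $2r$ distinct keys from $S$ such that $h(x_i)=h(y_i)$ for all $i$.
Let $W$ be the number of witnesses.
There are at most $n^{2r}$ tuples of distinct keys, and since $2r\leq 2k$, each is a witness with probability $m^{-r}$.
Hence $\E[W]\leq(n^2/m)^r$.

Now suppose that more than $t$ keys collide in $S$.
Build a witness in $r$ steps: in step $i$, choose any key $x_i$ that collides in the set of remaining keys, choose another remaining key $y_i$ with the same hash value, and remove both.
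A step lowers the number of colliding keys by at most three, namely $x_i$, $y_i$, and possibly one key that is left alone with their hash value.
So in every step there are more than $t-3(r-1)>t/2$ choices for $x_i$.
Different sequences of choices give different tuples, and thus $W\geq(t/2)^r$.
By Markov's inequality,
\[
  \Pr[\text{more than $t$ keys collide in $S$}]\leq\frac{\E[W]}{(t/2)^r}\leq\left(\frac{2n^2}{mt}\right)^{r}.
\]
The theorem follows, since $r\geq\min\{k,t/6\}$.\qed
\end{proof}

\section{Stacked IBLTs with Limited Independence}\label{sec:iblt}

\subsection{Stacked IBLTs}\label{sec:stacked}

We recall the construction of~\cite{FLOS24}, indexing each table by the number of pairs it is designed to receive.
Round $n$ up to a power of two, which does not affect the asymptotic bounds.
The parameters are a constant $C\geq 8$, a power of two $\tau=\Theta(\lg(1/\delta))$, and a positive integer $k$.
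For each $s\in\{n,n/2,\dots,2\}$ there is a table $T_s$ with
\[
  \rho_s=\max\{1,\tau/s\}\quad\text{rows of}\quad\lceil Cs\rceil\quad\text{cells each.}
\]
Every row has its own $2k$-wise independent hash function from keys to its cells, and these functions are drawn independently.\footnote{These are the tables in the pseudocode of~\cite{FLOS24}. The accompanying text also has a second copy of $T_\tau$ (when $n\geq\tau$) and a final table $T_1$. Such a table only shrinks the set of keys that is passed on, so our proofs apply to that version too.}
A cell consists of a count, a key sum, and a value sum, all initially zero.
The operations are as follows.
\begin{itemize}
  \item $\Ins(x,v)$ adds $(1,x,v)$ to the cell of $x$ in every row of every table.
  \item $\Del(x,v)$ subtracts $(1,x,v)$ from the same cells.
  \item $\List$ visits $T_n,T_{n/2},\dots,T_2$ in this order. It deletes the pairs recovered so far from a copy of the current table, and then recovers the key sum and value sum of every cell of that copy whose count is one. At the end it returns the set of recovered pairs.
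\end{itemize}
Table $T_s$ has at most $(C+1)\max\{s,\tau\}$ cells, and at most $\lg\tau$ tables have $s\leq\tau$.
The total number of cells is therefore at most
\[
  (C+1)(2n+\tau\lg\tau)=O(n+\lg(1/\delta)\lg\lg(1/\delta)).
\]

By induction over the tables, the copy that $\List$ inspects holds exactly the stored pairs that have not yet been recovered, and so every pair it recovers is a stored pair.
Let $S_s$ be the set of stored keys that are still unrecovered when $T_s$ is reached, and let $S_1$ be the set left at the end.
Then $\List$ succeeds exactly when $S_1=\emptyset$, and
\begin{equation}\label{eq:survive}
  S_{s/2}=\{x\in S_s : x\text{ collides in $S_s$ in every row of $T_s$}\}.
\end{equation}

\begin{restated}{thm:main}
Let $n\geq 2$ and $0<\delta\leq 1/4$.
With $O(n+\lg(1/\delta)\lg\lg(1/\delta))$ cells and $O(\lg(\lg(n)/\delta))$-wise independent hash functions, the Stacked IBLT implements $\Ins$, $\Del$, and $\List$ so that any stored set of at most $n$ pairs is listed correctly with probability at least $1-\delta$.
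\end{restated}

\begin{proof}
Take $k=\lceil\lg(2\lg(n)/\delta)\rceil$ and $\tau\geq 24\lg(48/\delta)$.
Only the failure probability remains to be bounded.
Let $E_s$ be the event that $|S_s|\leq s$ but $|S_{s/2}|>s/2$.
We start with $|S_n|\leq n$, so if no $E_s$ occurs, then $|S_2|\leq 2$ and $|S_1|\leq 1$.
Among at most two keys, one cannot collide unless the other does, so in fact $S_1=\emptyset$.

To bound $\Pr[E_s]$, fix the hash functions of the earlier tables.
This fixes $S_s$, and we may assume $|S_s|\leq s$.
By~\eqref{eq:survive}, the event $E_s$ requires more than $s/2$ keys to collide in each of the $\rho_s$ independent rows of $T_s$.
Using~\eqref{eq:half} with $4/C\leq 1/2$, and then $\rho_s s=\max\{s,\tau\}\geq(s+\tau)/2$, we get
\[
  \Pr[E_s]\leq 2^{-\rho_s\min\{k,\,s/12\}}
  \leq 2^{-k}+2^{-(s+\tau)/24}
  \leq 2^{-k}+\frac{24}{s}\cdot 2^{-\tau/24}.
\]
Summing over $s=2,4,\dots,n$ bounds the failure probability by $\lg(n)\,2^{-k}+24\cdot 2^{-\tau/24}\leq\delta$.\qed
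\end{proof}

\subsection{Independence That Does Not Grow with the Threshold}\label{sec:less}

Above, $k$ depends on $n$ only because each of the $\lg n$ tables contributes $2^{-k}$ to the union bound.
To avoid this, we ask the wide tables to cut the number of keys by a factor of four.
Their load then decreases geometrically, and so do their contributions.

\begin{restated}{thm:less}
Theorem~\ref{thm:main} remains true with $O(\lg(1/\delta))$-wise independent hash functions.
\end{restated}

\begin{proof}
Take $C\geq 16$, a power of two $\tau=\Theta(\lg(1/\delta))$ with $\tau\geq 48\lg(96/\delta)$, and $k=\lceil\tau/24\rceil$.
For $s\in\{n,n/2,\dots,2\}$ put
\[
  b_s=\max\bigl\{s^2/n,\ \min\{s,\tau\}\bigr\}.
\]
Then $b_n=n$, $b_s\leq s$, and $\rho_s b_s\geq\tau$, and for $s\geq 4$ also $b_{s/2}\geq b_s/4$.
Let $F_s$ be the event that $|S_s|\leq b_s$ but $|S_{s/2}|>b_s/4$.
If no $F_s$ occurs, then $|S_s|\leq b_s$ at every table and $|S_1|\leq b_2/4<1$, so $\List$ succeeds.

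Fix $S_s$ as before, and apply Theorem~\ref{thm:collide} to each row of $T_s$, with at most $b_s$ keys, $m\geq 16s$ cells, and $t=b_s/4$.
This gives
\[
  \Pr[F_s]\leq\left(\frac{b_s}{2s}\right)^{\rho_s\min\{k,\,b_s/24\}}
  \leq\left(\frac{b_s}{2s}\right)^{\tau/24}
  \leq 2^{-\tau/24}\cdot\frac{b_s}{s}
  \leq 2^{-\tau/24}\left(\frac{s}{n}+\frac{\tau}{s}\right),
\]
where the third inequality uses $b_s\leq s$ and $\tau\geq 24$.
The sum over $s=2,4,\dots,n$ is at most $(2+\tau)2^{-\tau/24}$.
Since $2+\tau\leq 2\tau\leq 96\cdot 2^{\tau/48}$, this is at most $96\cdot 2^{-\tau/48}\leq\delta$.\qed
\end{proof}

\end{document}
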